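\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[title]{appendix}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\Jac}{\mathop{\mathrm{Jac}}}
\newcommand{\sign}{\mathop{\mathrm{sign}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\def \GTNN {{Gr^{\mbox{\tiny TNN}} (k,n)}}

\begin{document}

\title{Le-weights as Abel coordinates: a short proof of the parametrization of positroid cells by Dubrovin-Natanzon Cartier divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abenda and Grinevich proved that a totally positive Schubert cell is parametrized by the Dubrovin-Natanzon Cartier divisors on the maximal Mumford curve of its Le-graph, and so is a real component of the Jacobian. We give a short proof. We use Postnikov's weights as gluing constants of a line bundle and count the zeros of a real section along the ovals. The argument treats smooth and singular divisors together, and it applies to every irreducible positroid cell.
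\end{abstract}

\textbf{Keywords:} Positroid cells, Le-networks, Maximal Mumford curves, Dubrovin-Natanzon divisors, Generalized Jacobians, KP-II solitons.

\tableofcontents

\section{Introduction}

Real regular solutions of the Kadomtsev-Petviashvili-II (KP) equation come from two classical constructions. Darboux transformations \cite{Mat} produce multiline solitons from the points of the totally non-negative Grassmannian $\GTNN$ \cite{Mal,KW}. Postnikov \cite{Pos} divided this space into positroid cells and parametrized each cell by positive weights on its Le-graph. Krichever's method \cite{Kri} starts instead from a curve and a divisor. On a smooth curve of genus $g$, reality and regularity require $g+1$ real ovals, with one divisor point on each oval that misses the essential singularity of the wave function \cite{DN}. Such divisors are called Dubrovin-Natanzon (DN) divisors.

Abenda and Grinevich linked the two constructions. In \cite{AG3,AG4} they attached to a Le-graph a reducible curve with rational components, called a maximal Mumford ($\mathtt{MM}$) curve. They showed that, for a generic normalization time, a soliton defines a DN divisor on it. When the time is fixed, the divisor may pass through singular points of the curve. In \cite{AG} they handled this by using Cartier divisors, and proved that the DN Cartier divisors parametrize the whole cell if it is a totally positive Schubert cell.

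The proof in \cite{AG} treats the two directions separately. From the cell to divisors, it starts with the theorem of \cite{AG4}, classifies the regions of the graph where the wave function could vanish identically, and excludes them by perturbing the time. From divisors to the cell, it builds weights which may be negative, zero or infinite, computes their signs along paths, and corrects them by gauge transformations, with three further cases for singular divisors.

\bigskip

In this paper we start from the weights and obtain both directions at once. To weights $w$ on the Le-graph we associate the line bundle $L$ whose gluing constants are $w$, up to fixed positive factors. The proof has three steps.
\begin{enumerate}
\item A real divisor of $L$ is a DN divisor exactly when all weights are positive (Lemma~\ref{lem:parity}).
\item For positive weights, send each oval to the first zero of a real section met on it. This map is injective and uses up all the zeros (Lemma~\ref{lem:count}). It follows that $L$ has exactly one effective divisor.
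\item On the boundary component, the gluing conditions become the equations of the Darboux transformation for Postnikov's matrix $A(w)$ (Section~\ref{sec:proof2}).
\end{enumerate}
Besides standard facts on line bundles and Wronskians, we rely only on Postnikov's parametrization, which is also used in \cite{AG} and is stated in the Appendix. We use no result of \cite{AG3,AG4,AG}. The three steps do not need the Le-diagram to be completely filled, so the theorem holds for all irreducible positroid cells.

\bigskip

Several ingredients are due to others. The curve, the DN Cartier divisors and the wave function for singular divisors are defined as in \cite{AG}. Our reference divisor is the configuration which gives positive weights in Section~6 of that paper, and its Section~5 already compares the numbers of faces and of white vertices in a vanishing region. The description of the wave function by linear relations on the network comes from \cite{AG3,AG4}, and Lemma~\ref{lem:parity} is a relative of the Kasteleyn sign condition used in \cite{Ab}. On smooth curves, counting one zero on each oval is a classical way to prove non-speciality; see \cite{DN,Hui}. Lemma~\ref{lem:count} adapts this count to sections which might vanish on whole components. The description of the Jacobian by gluing constants is standard \cite{OS}. Edge weights are viewed as line bundles on graphs in \cite{GK}, and on-shell diagrams are studied through Jacobians of reducible curves in \cite{Tev}.

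\section{KP solitons, Le-graphs and $\mathtt{MM}$-curves}

Throughout, $S\subset\GTNN$ is an irreducible positroid cell of dimension $g$, and $\kappa_1<\dots<\kappa_n$ are fixed real phases. Times $\vec t=(x,y,t)$ are real, and $\theta(\zeta,\vec t)=\zeta x+\zeta^2y+\zeta^3t$. Finitely many higher times may be added without any change.

\subsection{Multiline solitons}

For $[A]\in\GTNN$ put $\varphi_i=\sum_jA_{ij}e^{\theta(\kappa_j,\vec t)}$. The Wronskian $\tau$ of these $k$ functions with respect to $x$ never vanishes, by the Cauchy-Binet formula. The soliton is $u=2\partial_x^2\log\tau$. Its \textbf{Darboux wave function} is $\psi_A=p_A(\zeta,\vec t)e^{\theta(\zeta,\vec t)}$, where $p_A$ is the monic polynomial of degree $k$ in $\zeta$ such that
\begin{equation}\label{eq:darboux}
\sum_{j=1}^nA_{ij}\,p_A(\kappa_j,\vec t)\,e^{\theta(\kappa_j,\vec t)}=0\qquad\text{for every row } i.
\end{equation}
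This linear system has determinant $\tau$, so $p_A$ exists and is unique. Conversely, $p_A$ determines $[A]$, because the $\varphi_i$ span the kernel of the operator $p_A(\partial_x,\vec t)$.

\subsection{The reduced spectral curve and its ovals}

Consider the Le-graph of $S$ (see the Appendix), and let $I$ be its set of sources. The graph has no directed cycles. It has $g$ horizontal edges: one starts at each of the $k$ sources, and one at each of the $g-k$ white vertices.

Take a copy $\Gamma_0$ of $\mathbb{CP}^1$ with coordinate $\zeta$, and let $P_0$ be the point $\zeta=\infty$. Mark on it the point $\kappa_j$ for each boundary vertex $j$. For each white vertex $v$ take a copy $\Gamma_v$ of $\mathbb{CP}^1$ with coordinate $z$. Mark on it the points $\infty_v$, $0_v$, $1_v$, which correspond to the incoming edge, the outgoing horizontal edge and the outgoing vertical edge.

We call $0_v$, $1_v$ and $\kappa_i$, $i\in I$, \textbf{exits}, and the other marked points \textbf{entries}. A black vertex has only one outgoing edge, so the directed path from an exit $q$ is forced until it reaches a white vertex or a sink. Let $q'$ be the entry where it arrives. The curve $\Gamma$ is obtained by gluing every exit $q$ to $q'$. A function is \textbf{regular} at a resulting multiple point if it is holomorphic on each branch and has the same value on all of them. This is the reduced $\mathtt{MM}$-curve of \cite[Section~3.1]{AG}.

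Draw the real line of $\Gamma_0$ as the boundary of the disk, and that of $\Gamma_v$ as a small circle around $v$. The marked points cut these circles into arcs. A walk around a face runs along arcs and passes from one arc to the next at a multiple point. This closed path in $\Gamma$ is the \textbf{oval} of the face. We orient it so that the face is on its left; then all arcs of a given circle have the same direction. The face and the oval containing $P_0$ are \textbf{infinite}, and the others are \textbf{finite}.

Choose $\rho_i\in(\kappa_i,\kappa_{i+1})$ for each $i\in I$, and put $R(\zeta)=\prod_{i\in I}(\zeta-\rho_i)$. The \textbf{reference divisor} $\D_*$ consists of the $k$ points $\rho_i\in\Gamma_0$ and the points $z=1/2$ of all $\Gamma_v$.

\begin{lemma}\label{lem:ovals}
\begin{enumerate}
\item The face just below a horizontal edge $e$ is finite, and all other horizontal edges on its boundary are lower than $e$.
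\item Every finite oval contains exactly one point of $\D_*$, and the infinite oval contains none.
\item The point $1_v'$ lies on $\Gamma_0$ or on a component in a lower row than $v$. The oval through $1/2\in\Gamma_v$ contains an arc of that component.
\end{enumerate}
\end{lemma}

\begin{proof}
The Le-network together with the boundary of the disk is connected and has $g+n$ vertices and $2g+n$ edges. So there are $g$ finite faces. Move straight up from a generic point of a finite face. The top side of the diagram borders the infinite face, so we first meet a horizontal edge. There are $g$ horizontal edges, hence passing to the face just below is a bijection from them to the finite faces. The same motion shows that each finite face lies entirely below its edge. This proves 1.

The arcs $(\kappa_i,\kappa_{i+1})$ and $(0_v,1_v)$ border the faces just below the horizontal edges starting at $i$ and at $v$. This proves 2.

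The path from $1_v$ to $1_v'$ goes downwards, and other edges join it only from the east. So the face to its west is the same along the whole path, which proves 3.
\end{proof}

\section{Dubrovin-Natanzon Cartier divisors on $\mathtt{MM}$-curves}

\subsection{Divisors and the Krichever wave function}

An effective Cartier divisor $\D$ is given near each point by a \textbf{local equation} $h$. This is a regular function which vanishes identically on no branch, taken up to a regular factor without zeros. On each component $C$ the zeros of the local equations form an ordinary divisor $\D|_C$. We call $\D$ \textbf{admissible} if it has degree $k$ on $\Gamma_0$ and degree $1$ on every $\Gamma_v$. It is \textbf{real} if its local equations can be chosen to commute with complex conjugation. The next two definitions follow \cite[Sections~3.4 and~3.5]{AG}.

\begin{definition}
A \textbf{DN Cartier divisor} is a real admissible divisor such that, on each finite oval, there is an odd number of places where the local equation changes sign.
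\end{definition}

\begin{definition}\label{def:wave}
Fix a normalization time $\vec t_0$. A \textbf{Krichever wave function} for $\D$ is a function $\hat\psi(\cdot,\vec t)$, meromorphic on the components of $\Gamma\setminus P_0$, such that
\begin{enumerate}
\item away from $P_0$, the product $h\hat\psi$ is regular for every local equation $h$ of $\D$;
\item $e^{-\theta(\zeta,\vec t-\vec t_0)}\hat\psi$ is holomorphic at $P_0$ and equals $1$ there.
\end{enumerate}
Its divisor of zeros $\D(\vec t)$ has the local equations $h\hat\psi$. We say that $\D$ has \textbf{soliton data} $[A]$ if $\D|_{\Gamma_0}$ consists of the roots of $p_A(\cdot,\vec t_0)$ and
$$
\hat\psi|_{\Gamma_0}=\psi_A(\zeta,\vec t)/\psi_A(\zeta,\vec t_0)\qquad\text{for all }\vec t.
$$
\end{definition}

The last two conditions recover $p_A$ from $\D$ and $\hat\psi$, so they determine $[A]$.

To speak of regular maps we need coordinates on divisors. Let $\D$ be real and admissible, with distinct real points on each component. Let $Q$ be a point of its support with $r\ge1$ branches, and let $z_1,\dots,z_r$ be real coordinates on the branches centered at $Q$. Near $Q$, the divisors close to $\D$ are given by
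\begin{equation}\label{eq:chart}
h=\lambda_az_a-\varepsilon\quad\text{on the $a$-th branch},\qquad \lambda_1=1,\quad\lambda_a\neq0 .
\end{equation}
The numbers $\varepsilon,\lambda_2,\dots,\lambda_r$, for all $Q$, form $g$ real local coordinates. The divisor points are $z_a=\varepsilon/\lambda_a$, so this is a chart on the blow-up of $\RR^r$ at the origin. The cases $r=2,3$ are the two blow-ups of \cite[Section~3.3]{AG}.

\subsection{The Abel transform in terms of Le-weights}\label{sec:abel}

The Jacobian $\Jac\Gamma$ is the group of line bundles of degree zero on every component. The \textbf{Abel transform} of an admissible divisor $\D$ is $\OO(\D-\D_*)\in\Jac\Gamma$.

For a given time $\vec t$, attach positive numbers to the marked points:
$$
m(0_v)=m(1_v)=1,\qquad m(\infty_v)=2,\qquad m(\kappa_j)=|R(\kappa_j)|\,e^{\theta(\kappa_j,\vec t)} .
$$
Let $w\in(\CC^*)^g$ be weights on the horizontal edges. If a horizontal edge starts at the exit $q$, let $w_q$ be its weight. For all other marked points put $w_q=1$.

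\begin{definition}
The line bundle $L(w,\vec t)$ is glued from the bundles $\OO(\D_*)$ on the components. Its sections are the collections $f$ of rational functions, one on each component, with at most simple poles at $\D_*$ and no other poles, such that
\begin{equation}\label{eq:glue}
m(q)f(q)=w_q\,m(q')f(q')\qquad\text{for every exit }q .
\end{equation}
\end{definition}

The \textbf{local form} of a section $f$ is the following regular function. At a multiple point it is $m(q)f/w_q$ on the branch through $q$. At a point of $\D_*$ it is $f$ times a real coordinate centered there. Elsewhere it is $f$. By zeros of a section we always mean zeros of its local forms. If $f$ vanishes identically on no component, its local forms define an admissible divisor, the divisor of zeros of $f$.

Every line bundle with the same degrees as $\D_*$ is given by (\ref{eq:glue}) if we allow arbitrary non-zero constants $w_q$ at all exits. The constants are determined up to rescaling the functions on the separate components. Work upwards from the bottom row, using Lemma~\ref{lem:ovals}(3). Up to a common factor, exactly one rescaling makes all $w_{1_v}$ equal to $1$. Therefore
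$$
w\longmapsto L(w,\vec t)\otimes\OO(-\D_*)
$$
identifies $(\CC^*)^g$ with $\Jac\Gamma$. Tensor products multiply gluing constants, and the trivial bundle has positive coordinates because $m>0$. So the real part of $\Jac\Gamma$ is $(\RR^*)^g$, and its identity component is $\RR^g_{>0}$.

The coordinates of the Abel transform of $\D$ are found as follows. On each component $C$ choose a rational function $f$ with divisor $(\D-\D_*)|_C$. If $h$ is a local equation of $\D$ at a multiple point, then $f/h$ is finite and non-zero on each branch, whether or not $\D$ passes through that point. Put
\begin{equation}\label{eq:abel}
w_q=\frac{m(q)\,(f/h)(q)}{m(q')\,(f/h)(q')}\qquad\text{for every exit }q,
\end{equation}
and rescale as above. Then $f$ is a section of $L(w,\vec t)$ with divisor of zeros $\D$. If $\D$ is real, we can take $f$ real, and $w$ is real.

Finally, on $\Gamma_v$ a section has the form $a+b/(z-\frac12)$. It is determined by its values at $0_v$ and $1_v$, and $2f(\infty_v)=f(0_v)+f(1_v)$. Apply this relation and (\ref{eq:glue}) alternately until the sinks are reached. For every exit $q$ we get
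\begin{equation}\label{eq:paths}
m(q)f(q)=\sum_{j\notin I}M_{qj}\,m(\kappa_j)f(\kappa_j),
\end{equation}
where $M_{qj}$ is the sum of the weights of the directed paths from $q$ to the sink $j$. In particular, a section which vanishes identically on $\Gamma_0$ is zero.

\section{Main results}

\begin{theorem}\label{thm:1}
Every DN Cartier divisor avoids the infinite oval and has distinct real points on each component. The Abel transform is a real-analytic diffeomorphism from the set of DN Cartier divisors onto the identity component of the real part of $\Jac\Gamma$.
\end{theorem}

We prove Theorem~\ref{thm:1} in Section~\ref{sec:proof1}. It gives the list of singular configurations found in \cite{AG}.

\begin{corollary}
If $S$ is a totally positive Schubert cell, the only multiple points that a DN Cartier divisor can contain are double and triple points. At such a point its local equation has a simple zero on each branch.
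\end{corollary}

\begin{proof}
Here every box outside the leftmost column has a white vertex. So at most two exits lead to an entry $\infty_v$, and one exit leads to a sink $j<n$. The remaining entry $\kappa_n$ lies on the infinite oval.
\end{proof}

\begin{theorem}\label{thm:2}
Fix $\vec t_0$. Let $\D$ be a DN Cartier divisor, and define $w\in\RR^g_{>0}$ by $\OO(\D)\simeq L(w,\vec t_0)$. Then:
\begin{enumerate}
\item For every $\vec t$ there is a unique Krichever wave function. It vanishes identically on no component, and $\D(\vec t)$ is the DN Cartier divisor of $L(w,\vec t)$.
\item The divisor $\D$ has soliton data $[A(w)]\in S$, where $A(w)$ is the matrix (\ref{eq:bmm}).
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:2} in Section~\ref{sec:proof2}. The main theorem follows. For totally positive Schubert cells it is \cite[Theorem~4]{AG}.

\begin{theorem}\label{thm:3}
Let $S$ be an irreducible positroid cell and let $\vec t_0$ be any normalization time. The map sending a DN Cartier divisor on $\Gamma$ to its soliton data is a bijection onto $S$, real-analytic in both directions. Through the Abel transform it identifies $S$ with a connected component of the real part of $\Jac\Gamma$.
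\end{theorem}

\begin{proof}
By Theorem~\ref{thm:2} the map is the composition $\D\mapsto w\mapsto[A(w)]$. The first arrow is a real-analytic diffeomorphism onto the component $\RR^g_{>0}$ by Theorem~\ref{thm:1}. The second is a real-analytic diffeomorphism onto $S$ by Postnikov's Theorem~\ref{thm:pos}.
\end{proof}

\begin{example}
For the top cell of $Gr^{\mbox{\tiny TNN}}(1,3)$ we have $A(w)=(1,w_1,w_1w_2)$. There is one white vertex $v$, and $\infty_v,1_v,0_v$ are glued to $\kappa_1,\kappa_2,\kappa_3$. For $\vec t_0=0$ the divisor points on $\Gamma_0$ and $\Gamma_v$ are
$$
\gamma_0=\frac{\kappa_1+w_1\kappa_2+w_1w_2\kappa_3}{1+w_1+w_1w_2},\qquad
\gamma_v=1+\frac{\gamma_0-\kappa_2}{\kappa_2-\gamma_0+w_2(\kappa_3-\gamma_0)} .
$$
Both lie at the double point $\kappa_2$ when $w_1w_2=(\kappa_2-\kappa_1)/(\kappa_3-\kappa_2)$. The Cartier divisor still determines $w$, since it retains the limit $w_2(\kappa_3-\kappa_2)$ of the ratio $(\gamma_0-\kappa_2)/(\gamma_v-1)$.
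\end{example}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}

Fix any time $\vec t$. We first express the DN condition through the weights.

\begin{lemma}\label{lem:parity}
Let $w$ be real and let $f$ be a real section of $L(w,\vec t)$.
\begin{enumerate}
\item If $w\in\RR^g_{>0}$, then $f$ has a zero on every finite oval.
\item If $f$ vanishes identically on no component, its divisor of zeros is a DN Cartier divisor if and only if $w\in\RR^g_{>0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be a finite oval on which $f$ has finitely many zeros. Let $N$ be the number of edges of negative weight bounding its face. Equivalently, $N$ is the number of endpoints $q$ of arcs of $\Omega$ with $w_q<0$.

The function $f$ changes sign an even number of times around $\Omega$. Its local forms differ from it by a factor which changes sign at the one point of $\D_*$ on $\Omega$, and by the factors $m(q)/w_q$ at the endpoints of the arcs. So the number of places where the local form changes sign is congruent to $1+N$ modulo $2$.

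If all weights are positive, this number is odd. This gives 1 and the ``if'' part of 2. If some weight is negative, take a lowest edge of negative weight. By Lemma~\ref{lem:ovals}(1), the face just below it is finite and has $N=1$, so the DN condition fails there.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:count}
Let $w\in\RR^g_{>0}$ and let $f\neq0$ be a real section of $L(w,\vec t)$. Then $f$ vanishes identically on no component, its zeros on each component are real and simple, and none of them lies on the infinite oval.
\end{lemma}

\begin{proof}
Call a component \emph{null} if $f$ vanishes identically on it. By (\ref{eq:paths}), $\Gamma_0$ is not null. Let $s$ be the number of null components. The other components carry $g-s$ points of $\D_*$. Hence they carry $g-s$ zeros of $f$, counted with multiplicity and separately on different branches.

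Call an oval \emph{mixed} if $f$ vanishes at some but not all of its points. On a mixed oval, start at a point which is not a zero and move forward to the first zero. By (\ref{eq:glue}), $f$ vanishes on all branches of a multiple point or on none. So the first zero is reached along an arc, and it is a real zero on a non-null component. Only one oval approaches a given real point of a component in the forward direction. Thus different mixed ovals give different zeros.

By Lemmas~\ref{lem:ovals}(2) and~\ref{lem:parity}(1), the $g-s$ points of $\D_*$ on non-null components lie on $g-s$ different finite ovals, and these ovals are mixed. They use up all $g-s$ zeros. Therefore these zeros are real and simple, and \emph{no other oval is mixed}.

Suppose that $s>0$, and take a null component $\Gamma_v$ in the lowest possible row. By Lemma~\ref{lem:ovals}(3), the oval through $1/2\in\Gamma_v$ contains an arc of a non-null component. It is then one more mixed oval, a contradiction. So $s=0$. Finally, the infinite oval is not mixed and contains an arc of $\Gamma_0$, so it contains no zero.
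\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:1}.} Let $w\in\RR^g_{>0}$. The relations (\ref{eq:glue}) are $k+2(g-k)$ real homogeneous linear equations in $(k+1)+2(g-k)$ unknowns, so a non-zero real section exists. By Lemma~\ref{lem:count} no such section vanishes at $P_0$. Hence the space of sections is one-dimensional. Let $f^{w,\vec t}$ be the section with value $1$ at $P_0$.

By Lemmas~\ref{lem:count} and~\ref{lem:parity}(2), its zeros form a DN Cartier divisor with the stated properties. It is the only effective divisor of $L(w,\vec t)$. Conversely, by (\ref{eq:abel}) and Lemma~\ref{lem:parity}(2), every DN Cartier divisor has positive coordinates $w$. So the Abel transform is a bijection onto $\RR^g_{>0}$.

It remains to check analyticity in the charts (\ref{eq:chart}). In (\ref{eq:abel}) we may choose $f$ to depend analytically on the divisor points $\varepsilon/\lambda_a$. The simple zero of $f$ cancels that of $h$, so $w$ is analytic in $\varepsilon$ and the $\lambda_a$. In particular, the DN condition is open in these charts.

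In the other direction, $f^{w,\vec t}$ solves a non-singular linear system, so it is analytic in $(w,\vec t)$. Let $h$ be its local form near a point $Q$ of the given divisor. Since the zeros are simple, the implicit function theorem gives $h=u_a(z_a)(z_a-\gamma_a)$ on the $a$-th branch, where $u_a$ and $\gamma_a$ are analytic in $(w,\vec t)$ and $u_a(0)\ne0$. Divide $h$ by the regular function equal to $u_1(0)u_a(z_a)/u_a(0)$ on the $a$-th branch. We obtain (\ref{eq:chart}) with the analytic coefficients $\lambda_a=u_a(0)/u_1(0)$ and $\varepsilon=-h(Q)/u_1(0)$. \qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:proof2}

By the previous section, $\D$ is the divisor of zeros of $f^{w,\vec t_0}$. Let $E=e^{\theta(\zeta,\vec t-\vec t_0)}$ on $\Gamma_0$ and $E=1$ on all $\Gamma_v$. Write the unknown wave function as
$$
\hat\psi=E\,f/f^{w,\vec t_0},
$$
and use the local forms of $f^{w,\vec t_0}$ as local equations of $\D$. Multiplication by $E(q)$ turns the number $m(q)$ for the time $\vec t_0$ into the number $m(q)$ for the time $\vec t$. So the two conditions of Definition~\ref{def:wave} say exactly that $f$ is a section of $L(w,\vec t)$ with $f(P_0)=1$. The only solution is $f=f^{w,\vec t}$.

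The products $h\hat\psi$ differ from the local forms of $f^{w,\vec t}$ by regular factors without zeros: the factor is $E/E(q)$ on the branches of a multiple point, and $E$ elsewhere. So $\D(\vec t)$ is the divisor of zeros of $f^{w,\vec t}$. This proves the first statement.

On $\Gamma_0$ we have $f^{w,\vec t}=p(\zeta,\vec t)/R(\zeta)$ with $p$ monic of degree $k$, and
$$
m(\kappa_j)f^{w,\vec t}(\kappa_j)=\sign R(\kappa_j)\cdot p(\kappa_j,\vec t)\,e^{\theta(\kappa_j,\vec t)} .
$$
A path from a source $i$ ends at a sink $j>i$. If $\sigma(i,j)$ sources lie strictly between $i$ and $j$, then $R$ has $\sigma(i,j)+1$ roots between $\kappa_i$ and $\kappa_j$. So (\ref{eq:paths}) for $q=\kappa_i$ becomes
$$
p(\kappa_i,\vec t)\,e^{\theta(\kappa_i,\vec t)}+\sum_{j\notin I}(-1)^{\sigma(i,j)}M_{ij}\,p(\kappa_j,\vec t)\,e^{\theta(\kappa_j,\vec t)}=0,\qquad i\in I .
$$
This is the system (\ref{eq:darboux}) for $A=A(w)$. Hence $p=p_A$ for all times. It follows that $\D|_{\Gamma_0}$ consists of the roots of $p_A(\cdot,\vec t_0)$, and that $\hat\psi|_{\Gamma_0}=\psi_A(\zeta,\vec t)/\psi_A(\zeta,\vec t_0)$. \qed

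\begin{appendices}

\section{Positroid cells and Le-networks}

The material of this Appendix is from \cite{Pos}. The space $\GTNN$ consists of the row spaces $[A]$ of real $k\times n$ matrices of rank $k$ with non-negative maximal minors. A \textbf{positroid cell} is a non-empty subset obtained by prescribing which of these minors vanish.

Cells are indexed by \textbf{Le-diagrams}. These are Young diagrams in a $k\times(n-k)$ rectangle, in English notation, with some boxes filled. A box must be filled whenever there is a filled box above it in its column and a filled box to its left in its row. The number $g$ of filled boxes is the dimension of the cell. The cell is \textbf{irreducible} if each of the $k$ rows and $n-k$ columns has a filled box. An irreducible cell with all boxes filled is a \textbf{totally positive Schubert cell}.

Regard the Young diagram as a disk. Put boundary vertices $1,\dots,n$ on the steps of its south-east border, starting from the north-east. Those at the ends of rows are the sources, and those at the ends of columns are the sinks. Put a vertex in each filled box. Give it a horizontal edge coming from the nearest vertex to its right, and a vertical edge going to the nearest vertex below. The result is the \textbf{Le-network}, which is planar.

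To obtain the \textbf{Le-graph}, split each four-valent vertex in two. The first new vertex receives both incoming edges, the second emits both outgoing edges, and a short diagonal edge runs from the first to the second. This does not change the faces. An internal vertex is \textbf{white} if it has two outgoing edges, and \textbf{black} otherwise. Thus every filled box, except the leftmost one in each row, has one white vertex. We keep the bivalent vertices; erasing them, as in \cite{AG}, gives the same curve.

Assign weights $w$ to the $g$ horizontal edges and weight $1$ to all other edges. The weight of a path is the product of the weights of its edges. Let $M_{ij}$ be the sum of the weights of the directed paths from the source $i$ to the sink $j$, and let $\sigma(i,j)$ be the number of sources strictly between $i$ and $j$. Define a matrix with rows indexed by the set $I$ of sources:
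\begin{equation}\label{eq:bmm}
A(w)_{ij}=\delta_{ij}\quad(j\in I),\qquad A(w)_{ij}=(-1)^{\sigma(i,j)}M_{ij}\quad(j\notin I).
\end{equation}

\begin{theorem}[{Postnikov \cite[Theorem~6.5]{Pos}}]\label{thm:pos}
The map $w\mapsto[A(w)]$ is a bijection from $\RR^g_{>0}$ onto the cell $S$. Its inverse is given by subtraction-free rational expressions in the maximal minors which are non-zero on $S$. In particular, it is a real-analytic diffeomorphism.
\end{theorem}

Explicit formulas for the inverse, written for the equivalent face weights, are given in \cite{Tal}.

\end{appendices}

\begin{thebibliography}{99}

\bibitem{Ab} S. Abenda, \emph{Kasteleyn theorem, geometric signatures and KP-II divisors on planar bipartite networks in the disk}, Math. Phys. Anal. Geom. \textbf{24} (2021); arXiv:2012.13797.

\bibitem{AG3} S. Abenda, P.G. Grinevich, \emph{Reducible M-curves for Le-networks in the totally-nonnegative Grassmannian and KP-II multiline solitons}, Selecta Math. \textbf{25} (2019); arXiv:1805.05641.

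\bibitem{AG4} S. Abenda, P.G. Grinevich, \emph{Real regular KP divisors on M-curves and totally non-negative Grassmannians}, Lett. Math. Phys. \textbf{112} (2022); arXiv:2002.04865.

\bibitem{AG} S. Abenda, P.G. Grinevich, \emph{Parametrization of positroid cells by Dubrovin-Natanzon Cartier divisors on maximal Mumford curves}, arXiv:2508.08426.

\bibitem{DN} B.A. Dubrovin, S.M. Natanzon, \emph{Real theta-function solutions of the Kadomtsev-Petviashvili equation}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{52} (1988), 267--286.

\bibitem{GK} A.B. Goncharov, R. Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 747--813.

\bibitem{Hui} J. Huisman, \emph{On the geometry of algebraic curves having many real components}, Rev. Mat. Complut. \textbf{14} (2001), 83--92.

\bibitem{KW} Y. Kodama, L. Williams, \emph{The Deodhar decomposition of the Grassmannian and the regularity of KP solitons}, Adv. Math. \textbf{244} (2013), 979--1032.

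\bibitem{Kri} I.M. Krichever, \emph{An algebraic-geometric construction of the Zakharov-Shabat equations and their periodic solutions}, Dokl. Akad. Nauk SSSR \textbf{227} (1976), 291--294.

\bibitem{Mal} T.M. Malanyuk, \emph{A class of exact solutions of the Kadomtsev-Petviashvili equation}, Russian Math. Surveys \textbf{46}:3 (1991), 225--227.

\bibitem{Mat} V.B. Matveev, \emph{Darboux transformation and explicit solutions of the Kadomtcev-Petviaschvily equation, depending on functional parameters}, Lett. Math. Phys. \textbf{3} (1979), 213--216.

\bibitem{OS} T. Oda, C.S. Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. \textbf{253} (1979), 1--90.

\bibitem{Pos} A. Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem{Tal} K. Talaska, \emph{Combinatorial formulas for Le-coordinates in a totally nonnegative Grassmannian}, J. Combin. Theory Ser. A \textbf{118} (2011), 58--66; arXiv:0812.0640.

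\bibitem{Tev} J. Tevelev, \emph{Scattering amplitudes of stable curves}, Geom. Topol. \textbf{29} (2025), 3063--3128.

\end{thebibliography}

\end{document}
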